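\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\title{A Characterization of Sturmian Subshifts\\ by the Square Root Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An optimal squareful word is an aperiodic infinite word
in which every position starts one of just six minimal squares.
Its square root is obtained by writing it as a product
$X_1^2 X_2^2 \dotsm$ of these squares and keeping $X_1 X_2 \dotsm$.
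Sturmian subshifts are closed under this operation,
and it has been conjectured that
no other minimal subshift of optimal squareful words is.
We prove this conjecture.
More generally, we determine which of these minimal subshifts
contain the square root of even one of their words.
We also describe all uniformly recurrent fixed points of the square root map,
and we show that the conjecture becomes false if minimality is dropped.
\end{abstract}

\section{Introduction}

Every position of a Sturmian word is the starting point of a square.
Moreover, a fixed set of six squares is enough for all the positions.
Saari~\cite{Saari10} proved that no aperiodic word can manage with fewer,
and he described the aperiodic words for which six is enough.
They are called optimal squareful words.
This class is much larger than the class of Sturmian words.
Apart from aperiodicity, it is defined by a condition on factors of bounded length,
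so its words can be very unbalanced and can have exponential factor complexity.

An optimal squareful word has a unique factorization into minimal squares,
and deleting half of each square gives its square root.
This map was introduced by Peltom\"aki and Whiteland~\cite{PW17}.
They discovered that the square root of a Sturmian word
has exactly the same factors as the original word,
so every Sturmian subshift is mapped into itself.
They also constructed non-Sturmian words that are equal to their own square roots.
The subshifts generated by these words are not mapped into themselves,
because some of their elements have periodic square roots.
The dynamics of these examples was analyzed further in~\cite{PW20}.

This led to the conjecture that invariance under the square root map
characterizes the Sturmian subshifts
among the minimal subshifts of optimal squareful words.
The strongest earlier result that we know of
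is by Peltom\"aki and Saarela~\cite{PS21}.
They solved the word equation $X_1^2 \dotsm X_n^2 = (X_1 \dotsm X_n)^2$
in roots of the six minimal squares,
and deduced the conjecture for those subshifts
whose language contains infinitely many solutions of this equation.
The difficulty in the general case is that
invariance does not directly provide any such solutions.
It does not even obviously imply that the letters have frequencies.

In this article, we prove the conjecture in full.
In fact, we need much less than invariance:
If a minimal subshift of optimal squareful words
contains one word together with its square root,
then it is either Sturmian or built from two blocks $01z$ and $10z$
in a way that we describe exactly.
The proof is based on a closed formula for the square root,
in which the squares no longer appear.
The formula also shows that if the frequency of a letter exists and is irrational,
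then iterating the map leads to a Sturmian word in the limit.

Our method is the one that Nowotka and Saarela~\cite{NS18},
building on~\cite{Sa17},
used to bound the number of solutions of a one-variable word equation.
Letters are given real values so that a chosen word has sum zero,
the extreme heights of the resulting curves are compared,
and zero-sum blocks are treated as new letters.
The idea of applying this method to square roots is due to~\cite{PS21},
where the chosen word is a finite solution of the above equation.
We have no such word available,
so we normalize by the largest asymptotic density of a letter instead.
Taking a square root halves the curve up to a rounding error,
and this forces the whole infinite curve into a strip of width one.

\section{Preliminaries}

Infinite words are written $w = w_1 w_2 \dotsm$, where the $w_i$ are letters.
The alphabet is $\{0, 1\}$ unless stated otherwise.
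The number of occurrences of a letter $c$ in a finite word $u$ is $|u|_c$,
and we let
\[
    N_w(n) = |w_1 \dotsm w_n|_1, \qquad N_w(0) = 0.
\]
If $N_w(n) / n$ converges, the limit is the \emph{frequency} of $w$.
An infinite word is \emph{aperiodic} if it is not ultimately periodic.
It is \emph{uniformly recurrent} if each of its factors
occurs in all of its sufficiently long factors.

The \emph{shift} $T$ deletes the first letter of an infinite word.
A \emph{subshift} is a nonempty set $\Omega$ of infinite words
that is closed in the product topology and satisfies $T(\Omega) \subseteq \Omega$.
The subshift \emph{generated} by $w$
consists of the infinite words all of whose factors are factors of $w$.
A subshift is \emph{minimal} if it contains no smaller subshift.
The words of a minimal subshift are uniformly recurrent,
they all have the same factors, and each of them generates the subshift.

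A word is \emph{balanced} if $|u|_1 - |v|_1 \leq 1$
for all of its factors $u, v$ of equal length.
A \emph{Sturmian word} is an aperiodic balanced infinite word.
We use the following standard facts~\cite[Chapter~2]{Lo02}.
A Sturmian word has an irrational frequency $\alpha \in (0, 1)$,
called its \emph{slope},
and its factors $u$ satisfy $-1 \leq |u|_1 - \alpha |u| \leq 1$.
The Sturmian words of slope $\alpha$ form a minimal subshift,
called a \emph{Sturmian subshift}.
For every real $\gamma$, this subshift contains the word whose $n$th letter is
$\ceil{\gamma + \alpha n} - \ceil{\gamma + \alpha (n - 1)}$.

A \emph{square} is a word $X^2$ with $X$ nonempty, and $X$ is its \emph{root}.
A square is \emph{minimal} if none of its proper prefixes is a square.
An infinite word is \emph{squareful} if each of its suffixes begins with a square
and only finitely many minimal squares occur in it.
It is \emph{optimal squareful} if, in addition,
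it is aperiodic and the number of these minimal squares is six.

\begin{theorem}[\cite{Saari10}, see also \cite{PW17}] \label{thm:saari}
    An aperiodic squareful word contains at least six minimal squares,
    and every Sturmian word is optimal squareful.
    For every optimal squareful word, there are integers $a \geq 1$ and $b \geq 0$
    such that, up to renaming the letters, the roots of its minimal squares are
    \begin{equation} \label{eq:six}
        0, \quad 010^{a - 1}, \quad 010^a, \quad 10^a, \quad
        10^{a + 1} (10^a)^b, \quad 10^{a + 1} (10^a)^{b + 1}.
    \end{equation}
\end{theorem}

A squareful word $w$ can be written in exactly one way
as a product $X_1^2 X_2^2 \dotsm$ of minimal squares.
Its \emph{square root} is $\sqrt w = X_1 X_2 \dotsm$.
A subshift $\Omega$ of squareful words is \emph{invariant}
if $\sqrt w \in \Omega$ for all $w \in \Omega$.

\begin{example} \label{exa:fib}
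    The Fibonacci word is Sturmian, and its parameters are $a = 1$ and $b = 0$.
    The six roots are $0$, $01$, $010$, $10$, $100$ and $10010$.
    The word and its square root are
    \begin{align*}
        w &= (010)^2 (100)^2 (10)^2 (01)^2 0^2 \dotsm
            = 0100101001001010010100 \dotsm, \\
        \sqrt w &= 010 \cdot 100 \cdot 10 \cdot 01 \cdot 0 \dotsm
            = 01010010010 \dotsm.
    \end{align*}
\end{example}

Sturmian subshifts are invariant by~\cite{PW17}.
The converse is the following conjecture,
which arose from that article and is discussed in~\cite{PS21}.

\begin{conjecture} \label{con:main}
    Every invariant minimal subshift of optimal squareful words is Sturmian.
\end{conjecture}

The known partial result is stated next.
It is not needed in our proofs.

\begin{theorem}[\cite{PS21}]
    Conjecture~\ref{con:main} holds for those subshifts
    whose words have infinitely many factors $X_1 \dotsm X_n$
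    such that the $X_i$ are among the roots \eqref{eq:six} and
    $X_1^2 \dotsm X_n^2 = (X_1 \dotsm X_n)^2$.
\end{theorem}

\section{Sums of words}

Here we adapt the notions of~\cite{Sa17,NS18} to infinite words.

Let $\alpha \in [0, 1]$.
We give the letter $1$ the value $1 - \alpha$
and the letter $0$ the value $-\alpha$.
The \emph{sum} of a finite word $u$ is then
\[
    \Sigma_\alpha(u) = |u|_1 - \alpha |u|.
\]
A nonempty word $u$ becomes \emph{zero-sum} if we choose $\alpha = |u|_1 / |u|$.

We picture an infinite word $w$ as a curve that starts at some height $\rho$
and, for each letter, moves one step to the right
and vertically by the value of the letter.
The \emph{level} of the curve after $n \geq 0$ steps is
\[
    \ell(n) = \rho + \Sigma_\alpha(w_1 \dotsm w_n) = \rho + N_w(n) - \alpha n.
\]
The levels determine the word, and they are known in advance modulo one:
\begin{equation} \label{eq:levels}
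    w_n = \ell(n) - \ell(n - 1) + \alpha,
    \qquad
    \ell(n) \equiv \rho - \alpha n \pmod 1.
\end{equation}

For $\rho \in [0, 1]$, let $B(\alpha, \rho)$ be the set of infinite words
for which $0 \leq \ell(n) \leq 1$ for all $n$.
We say that these words \emph{lie in a strip of slope $\alpha$}.
They have frequency $\alpha$.
If $w \in B(\alpha, \rho)$, then $T^n(w) \in B(\alpha, \ell(n))$.
An integer $n \geq 1$ is a \emph{contact} of $w \in B(\alpha, \rho)$
if $\ell(n) \in \{0, 1\}$,
that is, if the curve touches the boundary of the strip.
By \eqref{eq:levels}, this happens if and only if $\rho - \alpha n \in \Z$.
See Figure~\ref{fig:strip}.

\begin{figure}[htb]
    \centering
    \begin{tikzpicture}[xscale=1.1, yscale=0.35]
        \fill[black!8] (0, 0) rectangle (8, 8);
        \draw (0, 0) -- (8, 0);
        \draw (0, 8) -- (8, 8);
        \draw (0, 0) node[left]{$0$};
        \draw (0, 3) node[left]{$3/8$};
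        \draw (0, 8) node[left]{$1$};
        \draw[very thick] (0, 3) -- (1, 0) -- (2, 5) -- (3, 2) -- (4, 7)
            -- (5, 4) -- (6, 1) -- (7, 6) -- (8, 3);
        \draw[very thick, dashed] (0, 3) -- (1, 8) -- (2, 5);
        \draw (1, 0) node{$\bullet$};
        \draw (1, 8) node{$\bullet$};
    \end{tikzpicture}
    \caption{
        The zero-sum words $01010010$ (solid)
        and $10010010$ (dashed where it differs)
        for $\alpha = \rho = 3/8$.
        Both curves touch the boundary after one step.
    } \label{fig:strip}
\end{figure}

\begin{lemma} \label{lem:strip}
    Let $w$ be an infinite word and $\alpha \in [0, 1]$.
    \begin{enumerate}[(i)]
        \item
        The word $w$ lies in a strip of slope $\alpha$
        if and only if $|\Sigma_\alpha(u)| \leq 1$ for all factors $u$ of $w$.
        \item
        If $w$ lies in a strip of slope $0$ or $1$, then it is ultimately constant.
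        \item
        If $\alpha$ is irrational, then $w$ lies in a strip of slope $\alpha$
        if and only if it is a Sturmian word of slope $\alpha$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The sums of factors are the differences of sums of prefixes.
    This gives one direction of (i).
    For the other, let $-\rho$ be the infimum of the sums of all prefixes,
    including the empty one.
    In (ii), one of the letters can occur at most once.

    Let $\alpha$ be irrational and let $w$ lie in a strip of slope $\alpha$.
    A factor $u$ of length $n \geq 1$ satisfies
    $|u|_1 \in [\alpha n - 1, \alpha n + 1]$.
    This interval contains just two integers, so $w$ is balanced.
    It is aperiodic because its frequency is irrational.
    The converse in (iii) follows from (i).
\end{proof}

\section{Square roots in closed form}

The definition of $\sqrt w$ depends on where the squares of $w$ begin and end.
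In this section, we show that this information can be ignored.
We first consider a single square and make its root zero-sum.

\begin{lemma} \label{lem:onesquare}
    Let $X^2$ be a minimal square of an optimal squareful word.
    Let $P$ be a nonempty prefix of $X$,
    and let $Q$ be the prefix of $X^2$ of length $2|P| - 1$.
    Then $2|P|_1 - |Q|_1 \in \{0, 1\}$.
\end{lemma}

\begin{proof}
    The numbers $2|P|_1 - |Q|_1$ and $2|P|_0 - |Q|_0$ add up to one,
    so exchanging the letters does not affect the claim.
    Thus we can assume that $X$ is one of the words \eqref{eq:six}.
    If $|P| = 1$, then $Q = P$ and the claim holds.
    Let $|P| \geq 2$ and $\beta = |X|_1 / |X|$.

    We show first that every prefix $U$ of $X$ with $|U| \geq 2$ satisfies
    \begin{equation} \label{eq:strict}
        -\beta < \Sigma_\beta(U) < 1 - \beta.
    \end{equation}
    If $i = |U|_1$, this is equivalent to
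    \begin{equation} \label{eq:strict2}
        (i - 1) / \beta < |U| - 1 < i / \beta.
    \end{equation}
    If $X$ is $010^{a - 1}$, $010^a$ or $10^a$,
    then $i = 1$ and $1 / \beta = |X|$, so \eqref{eq:strict2} holds.
    Otherwise $X = 10^{a + 1} (10^a)^k$ for some $k \geq 0$.
    Then $1 \leq i \leq k + 1$,
    \[
        \frac{1}{\beta} = a + 1 + \frac{1}{k + 1},
        \qquad
        (i - 1)(a + 1) + 1 \leq |U| - 1 \leq i (a + 1),
    \]
    and \eqref{eq:strict2} follows because $(i - 1) / (k + 1) < 1$.

    Words of length at most one have their sums in $[-\beta, 1 - \beta]$.
    By \eqref{eq:strict}, the same is true for all prefixes of $X$,
    and since $X$ is zero-sum, it is true for all prefixes of $X^2$.
    Using this for $Q$ and \eqref{eq:strict} for $P$, we see that the integer
    \[
        2|P|_1 - |Q|_1 = 2 \Sigma_\beta(P) - \Sigma_\beta(Q) + \beta
    \]
    is larger than $-2\beta - (1 - \beta) + \beta = -1$
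    and smaller than $2(1 - \beta) + \beta + \beta = 2$.
\end{proof}

For an arbitrary infinite binary word $w$, we define a word $R(w)$ by
\begin{equation} \label{eq:R}
    N_{R(w)}(n) = \left\lceil \frac{N_w(2n - 1)}{2} \right\rceil
    \qquad \text{for all } n \geq 1.
\end{equation}
The right-hand side is $w_1$ for $n = 1$,
and it grows by zero or one when $n$ grows by one.
Thus $R(w)$ is a well-defined binary word with the same first letter as $w$.
The map $R$ is continuous.

\begin{lemma} \label{lem:formula}
    If $w$ is optimal squareful, then $\sqrt w = R(w)$.
\end{lemma}

\begin{proof}
    Let $w = X_1^2 X_2^2 \dotsm$ be the factorization into minimal squares
    and let $n \geq 1$.
    The prefix of $\sqrt w$ of length $n$ is $X_1 \dotsm X_{i - 1} P$
    for some $i$ and some nonempty prefix $P$ of $X_i$.
    The prefix of $w$ of length $2n - 1$ is then $X_1^2 \dotsm X_{i - 1}^2 Q$,
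    where $Q$ is the prefix of $X_i^2$ of length $2|P| - 1$.
    By Lemma~\ref{lem:onesquare},
    \[
        2 N_{\sqrt w}(n) - N_w(2n - 1) = 2|P|_1 - |Q|_1 \in \{0, 1\}.
        \qedhere
    \]
\end{proof}

\begin{example}
    For the Fibonacci word $w$,
    the numbers $N_w(1), N_w(3), \dots, N_w(15)$ are $0, 1, 2, 3, 3, 4, 5, 6$.
    Halving and rounding up gives $0, 1, 1, 2, 2, 2, 3, 3$.
    These are the numbers of ones in the nonempty prefixes of $01010010$,
    in agreement with Example~\ref{exa:fib}.
\end{example}

\section{Sums and heights of factors}

We now study words whose factors survive in the square root.
The first lemma holds over any finite alphabet.

\begin{lemma} \label{lem:height}
    Let $w$ be a uniformly recurrent word, $c$ a letter, and $C \geq 0$.
    Assume that for every nonempty factor $u$ of $w$
    there is a factor $v$ of $w$ such that
    \[
        |v| = 2|u| \qquad \text{and} \qquad 2|u|_c \leq |v|_c + C.
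    \]
    Then there exists $\alpha \in [0, 1]$ such that
    $-C \leq |u|_c - \alpha |u| \leq C$ for all factors $u$ of $w$.
\end{lemma}

\begin{proof}
    We choose the values of the letters so that
    the steepest long factors are asymptotically zero-sum.
    If some factor climbed by more than $C$,
    its excess could be doubled repeatedly, contradicting this choice.
    If some factor fell by more than $C$,
    the curve could not recover between its occurrences.

    Let $m(n)$ be the maximum of $|u|_c$ over the factors $u$ of length $n$.
    We have $m(n + n') \leq m(n) + m(n')$, so by Fekete's lemma the limit
    \[
        \alpha = \lim_{n \to \infty} \frac{m(n)}{n} = \inf_{n \geq 1} \frac{m(n)}{n}
    \]
    exists.
    Let $\Sigma(u) = |u|_c - \alpha |u|$,
    and let $H(n) = m(n) - \alpha n$ be the largest sum of a factor of length $n$.
    Then
    \begin{equation} \label{eq:H}
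        H(n) \geq 0 \quad \text{for all } n,
        \qquad
        \lim_{n \to \infty} H(n) / n = 0.
    \end{equation}

    The assumption gives $2H(n) \leq H(2n) + C$ for all $n \geq 1$.
    By induction,
    \[
        H(n) - C \leq \frac{H(2^j n) - C}{2^j}
    \]
    for all $j \geq 0$.
    The right-hand side tends to zero as $j \to \infty$ by \eqref{eq:H}.
    Therefore every factor has sum at most $C$.

    Suppose that some factor $u$ has sum $-C - \delta$, where $\delta > 0$.
    Let $k$ be an integer with $k \delta > C$.
    By uniform recurrence, there is $n$ such that
    every factor of length $n$ can be written as $v_0 u v_1 \dotsm u v_k$.
    Each $v_i$ has sum at most $C$, so
    \[
        H(n) \leq (k + 1) C - k (C + \delta) = C - k \delta < 0.
    \]
    This contradicts \eqref{eq:H}.
\end{proof}

The formula \eqref{eq:R} allows us to take $C = 1$.

\begin{lemma} \label{lem:instrip}
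    If $w$ is uniformly recurrent and every factor of $w$ is a factor of $R(w)$,
    then $w$ lies in a strip.
\end{lemma}

\begin{proof}
    Let $u$ be a factor of $w$ of length $n \geq 1$.
    It occurs in $R(w)$ after a prefix of some length $i$.
    If $i \geq 1$, then \eqref{eq:R} gives
    \[
        2|u|_1 = 2 N_{R(w)}(i + n) - 2 N_{R(w)}(i)
        \leq N_w(2i + 2n - 1) - N_w(2i - 1) + 1.
    \]
    If $i = 0$, then $2|u|_1 \leq N_w(2n - 1) + 1 \leq N_w(2n) + 1$.
    In both cases, $2|u|_1 \leq |v|_1 + 1$ for a factor $v$ of $w$ of length $2n$.
    The claim follows from Lemmas~\ref{lem:height} and~\ref{lem:strip}(i).
\end{proof}

\section{Words in a strip}

It remains to understand how $R$ acts on words that lie in a strip.
For Sturmian words, the next lemma corresponds to
the formula for the intercept of the square root in~\cite{PW17}.

\begin{lemma} \label{lem:halving}
    If $w \in B(\alpha, \rho)$, then $R(w) \in B(\alpha, (\rho + \alpha) / 2)$.
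    If $\ell$ and $\ell'$ are the corresponding levels of $w$ and $R(w)$,
    and $n$ is a contact of $R(w)$, then $\ell(2n - 1) = \ell'(n)$.
\end{lemma}

\begin{proof}
    We have $\ell'(0) = (\rho + \alpha) / 2 \in [0, 1]$.
    For $n \geq 1$, write $2 N_{R(w)}(n) = N_w(2n - 1) + e$, where $e \in \{0, 1\}$.
    Then
    \[
        2 \ell'(n) = \rho + \alpha + N_w(2n - 1) + e - 2 \alpha n = \ell(2n - 1) + e.
    \]
    Thus $\ell'(n)$ is the average of two numbers in $[0, 1]$.
    If it is $0$ or $1$, then both numbers are equal to it.
\end{proof}

In the rest of this section, $\alpha = p / q$,
where $0 < p < q$ and $\gcd(p, q) = 1$.
For $c \in \{0, 1\}$, let $\varphi_\alpha(c)$ be the word of length $q$ with levels
\[
    \ell(0) = \alpha, \qquad \ell(1) = c, \qquad
    \ell(i) = \{\alpha - \alpha i\} \quad \text{for } 2 \leq i \leq q,
\]
where $\{x\}$ is the fractional part of $x$.
The letters given by \eqref{eq:levels} are integers in $[\alpha - 1, \alpha + 1]$,
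so this is a binary word.
It is zero-sum, because $\ell(q) = \alpha$.
We have $\varphi_\alpha(0) = 01z$ and $\varphi_\alpha(1) = 10z$ for some word $z$,
and Figure~\ref{fig:strip} shows the case $\alpha = 3/8$.
These two words are reversed standard words,
and they play the role of the blocks $S$ and $L$ of~\cite{PW17,PW20,PS21}.
We extend $\varphi_\alpha$ to a morphism.

\begin{lemma} \label{lem:rational}
    Let $w \in B(\alpha, \rho)$.
    If $q \rho \notin \Z$, then $w$ has period $q$.
    If $q \rho \in \Z$, then $w$ has a contact, and for every contact $n$,
    \[
        T^{n - 1}(w) = \varphi_\alpha(y),
        \qquad \text{where } y_j = \ell(n + (j - 1) q) \text{ for all } j \geq 1.
    \]
    Moreover, $B(\alpha, \alpha)$ is the set of all words $\varphi_\alpha(y)$,
    where $y$ is an infinite binary word.
\end{lemma}

\begin{proof}
    If $q \rho \notin \Z$, then $\rho - \alpha n$ is never an integer.
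    Hence $\ell(n) = \{\rho - \alpha n\}$ for all $n$,
    and $w$ has period $q$ by \eqref{eq:levels}.

    If $q \rho \in \Z$, the contacts are the positive solutions of
    $pn \equiv q \rho \pmod q$,
    and these are the positive integers in one residue class modulo $q$.
    Let $n$ be a contact.
    For $i \geq 0$, we have $\ell(n - 1 + i) \equiv \alpha - \alpha i \pmod 1$.
    This level is $\{\alpha - \alpha i\}$ if $i \not\equiv 1 \pmod q$,
    and it is $y_j$ if $i = 1 + (j - 1) q$.
    These are the levels of $\varphi_\alpha(y)$.

    For $\rho = \alpha$, we can take $n = 1$.
    Conversely, every $\varphi_\alpha(y)$ is in $B(\alpha, \alpha)$,
    because each block starts and ends at level $\alpha$ and stays within $[0, 1]$.
\end{proof}

We can now replace the two zero-sum blocks by letters.
For an infinite word $y$, let
\[
    D(y) = y_1 y_3 y_5 \dotsm.
\]
For square roots, the phenomena in the first two parts of the next lemma
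are known from~\cite{PW17,PW20,PS21}.
We include short proofs based on levels.

\begin{lemma} \label{lem:blocks}
    Let $y$ be an infinite binary word.
    \begin{enumerate}[(i)]
        \item
        We have $R(\varphi_\alpha(y)) = \varphi_\alpha(D(y))$.
        \item
        If both letters occur in $y$,
        then $\varphi_\alpha(y)$ has a suffix $w$ such that $R(w)$ is periodic.
        \item
        Let $v$ be a finite word containing both letters.
        If $\varphi_\alpha(v)$ occurs in $\varphi_\alpha(y)$
        after a prefix of length $n$,
        then $q$ divides $n$, and $v$ occurs in $y$ after a prefix of length $n / q$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $\ell$ give the levels of $\varphi_\alpha(y) \in B(\alpha, \alpha)$.

    (i) By Lemma~\ref{lem:halving}, $R(\varphi_\alpha(y)) \in B(\alpha, \alpha)$,
    and its level at the contact $1 + (j - 1) q$
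    is $\ell(1 + (2j - 2) q) = y_{2j - 1}$.
    The claim follows from Lemma~\ref{lem:rational}.

    (ii) There exists $n$ such that $\ell(n) = (p - 1) / q$.
    For $p > 1$, this follows from \eqref{eq:levels} and $\gcd(p, q) = 1$,
    and for $p = 1$, it follows from the occurrence of $0$ in $y$.
    Let $w = T^n(\varphi_\alpha(y))$.
    By Lemma~\ref{lem:halving}, $R(w) \in B(\alpha, \rho')$
    with $q \rho' = p - 1/2$.
    By Lemma~\ref{lem:rational}, $R(w)$ is periodic.

    (iii) The word $\varphi_\alpha(v)$ has a prefix of sum $-\alpha$
    and a prefix of sum $1 - \alpha$.
    Both the lowest and the highest point must fit in the strip,
    so $\ell(n) - \alpha \geq 0$ and $\ell(n) + 1 - \alpha \leq 1$.
    Thus $\ell(n) = \alpha$.
    By \eqref{eq:levels}, $\alpha n \in \Z$, so $q$ divides $n$.
    The rest follows because the two blocks are distinct words of length $q$.
\end{proof}

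\section{Main results}

We begin with the classification, from which the conjecture follows.

\begin{theorem} \label{thm:classification}
    Let $\Omega$ be a minimal subshift of optimal squareful words.
    There exists $w \in \Omega$ such that $\sqrt w \in \Omega$
    if and only if one of the following holds:
    \begin{enumerate}[(a)]
        \item
        $\Omega$ is Sturmian.
        \item
        $\Omega$ is generated by $\varphi_\alpha(y)$,
        where $\alpha \in (0, 1)$ is rational
        and $y$ is an aperiodic uniformly recurrent word
        that has the same factors as $D(y)$.
    \end{enumerate}
    In Case~(a), $\Omega$ is invariant.
    In Case~(b), some word of $\Omega$ has a periodic square root.
\end{theorem}

\begin{proof}
    By Lemma~\ref{lem:formula}, the square root map coincides with $R$ on $\Omega$.

    If (a) holds, then $\Omega$ is invariant by~\cite{PW17},
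    or by Lemmas~\ref{lem:strip}(iii) and~\ref{lem:halving}.
    If (b) holds, then the square root of $\varphi_\alpha(y)$
    is $\varphi_\alpha(D(y))$ by Lemma~\ref{lem:blocks}(i).
    This word has the same factors as $\varphi_\alpha(y)$, so it is in $\Omega$.
    Lemma~\ref{lem:blocks}(ii) gives a word of $\Omega$ with a periodic square root.

    Assume then that $w$ and $R(w)$ are in $\Omega$.
    They are aperiodic and uniformly recurrent, and they have the same factors.
    By Lemma~\ref{lem:instrip}, $w \in B(\alpha, \rho)$ for some $\alpha$ and $\rho$,
    and $0 < \alpha < 1$ by Lemma~\ref{lem:strip}(ii).
    If $\alpha$ is irrational, then $w$ is Sturmian by Lemma~\ref{lem:strip}(iii).
    Since $w$ generates $\Omega$, (a) holds.

    Let $\alpha = p / q$ in lowest terms,
    and let $\ell$ and $\ell'$ be as in Lemma~\ref{lem:halving}.
    Because $R(w)$ is aperiodic, it has a contact $n$ by Lemma~\ref{lem:rational},
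    and
    \[
        T^{n - 1}(R(w)) = \varphi_\alpha(y'),
        \qquad y'_j = \ell'(n + (j - 1) q).
    \]
    By Lemma~\ref{lem:halving},
    $y'_j = \ell(2n - 1 + (2j - 2) q)$ for all $j \geq 1$.
    In particular, $2n - 1$ is a contact of $w$, so
    \[
        T^{2n - 2}(w) = \varphi_\alpha(y),
        \qquad y_j = \ell(2n - 1 + (j - 1) q).
    \]
    Comparing the formulas shows that $y' = D(y)$.

    The words $\varphi_\alpha(y)$ and $\varphi_\alpha(y')$ are in $\Omega$.
    Thus each of them generates $\Omega$, and $y$ and $y'$ are aperiodic.
    Let $v$ be a factor of $y$ or $y'$ containing both letters.
    By minimality, $\varphi_\alpha(v)$ occurs infinitely often and with bounded gaps
    in both $\varphi_\alpha(y)$ and $\varphi_\alpha(y')$.
    By Lemma~\ref{lem:blocks}(iii), the same is true of $v$ in both $y$ and $y'$.
    Every factor of an aperiodic binary word
    extends to a factor containing both letters.
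    Therefore $y$ is uniformly recurrent and has the same factors as $y'$,
    and (b) holds.
\end{proof}

\begin{theorem} \label{thm:main}
    A minimal subshift of optimal squareful words is invariant
    if and only if it is Sturmian.
    In particular, Conjecture~\ref{con:main} is true.
\end{theorem}

\begin{proof}
    We use Theorem~\ref{thm:classification}.
    Sturmian subshifts are invariant,
    and an invariant subshift satisfies (a) or (b).
    In Case~(b), it would contain a periodic word,
    but optimal squareful words are aperiodic.
\end{proof}

\begin{example}
    Let $\alpha = 3/8$,
    so that $\varphi_\alpha(0) = 01010010$ and $\varphi_\alpha(1) = 10010010$.
    In any product of these blocks, the runs of zeros between ones
    have length one or two, and no two consecutive ones of these runs have length one.
    It follows that every position starts the square of one of the six roots
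    in Example~\ref{exa:fib}.
    The Thue--Morse word $y$ is aperiodic and uniformly recurrent, and $D(y) = y$.
    Thus $\varphi_\alpha(y)$ is an optimal squareful word
    equal to its own square root,
    and it generates a subshift of type (b).
\end{example}

Next, we look at iterated roots.
The square root of an optimal squareful word need not be optimal squareful,
but $R$ can always be applied again.

\begin{theorem} \label{thm:limit}
    Let $w$ be an infinite binary word with frequency $\alpha$.
    Every limit point of the sequence $(R^j(w))_{j \geq 0}$ is in $B(\alpha, \alpha)$.
    If $\alpha$ is irrational,
    then $B(\alpha, \alpha)$ consists of two Sturmian words
    with different first letters,
    and the sequence converges to the one that begins with $w_1$.
\end{theorem}

\begin{proof}
    Since $\ceil{\ceil{x} / 2} = \ceil{x / 2}$ for all real $x$,
    induction on $j$ gives
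    \[
        N_{R^j(w)}(n) = \left\lceil \frac{N_w(2^j (n - 1) + 1)}{2^j} \right\rceil
    \]
    for all $n \geq 1$.
    For a fixed $n$, the fraction tends to $\alpha (n - 1)$.
    A limit point $z$ therefore satisfies
    \begin{equation} \label{eq:limit}
        \alpha (n - 1) \leq N_z(n) \leq \alpha (n - 1) + 1
        \qquad \text{for all } n \geq 1,
    \end{equation}
    which is equivalent to $z \in B(\alpha, \alpha)$.

    If $\alpha$ is irrational, then \eqref{eq:limit} says that
    $N_z(1) \in \{0, 1\}$ and $N_z(n) = \ceil{\alpha (n - 1)}$ for $n \geq 2$.
    This gives two words, and they are Sturmian by Lemma~\ref{lem:strip}(iii).
    Because $R$ preserves the first letter, only one of them can be a limit point,
    and the sequence converges by compactness.
\end{proof}

The Sturmian fixed points of the square root map were found in~\cite{PW17}.
We can now list all the uniformly recurrent ones.

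\begin{corollary} \label{cor:fixed}
    Let $w$ be a uniformly recurrent optimal squareful word.
    Then $\sqrt w = w$ if and only if
    either $w \in B(\alpha, \alpha)$ for an irrational $\alpha \in (0, 1)$,
    or $w = \varphi_\alpha(y)$ for a rational $\alpha \in (0, 1)$
    and a word $y$ such that $D(y) = y$.
\end{corollary}

\begin{proof}
    If $R(w) = w$, then $w$ has a frequency $\alpha \in (0, 1)$
    by Lemmas~\ref{lem:instrip} and~\ref{lem:strip}(ii),
    and $w \in B(\alpha, \alpha)$ by Theorem~\ref{thm:limit}.
    If $\alpha$ is irrational, then $R$ fixes both words of $B(\alpha, \alpha)$,
    because it maps this set into itself by Lemma~\ref{lem:halving}
    and preserves first letters.
    If $\alpha$ is rational, the fixed points in $B(\alpha, \alpha)$
    are given by Lemmas~\ref{lem:rational} and~\ref{lem:blocks}(i).
\end{proof}

\begin{corollary} \label{cor:nonminimal}
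    Every binary subshift $\Omega$ such that $R(\Omega) \subseteq \Omega$
    contains a Sturmian word or a periodic word.
    In particular, every invariant subshift of optimal squareful words
    contains a Sturmian subshift.
\end{corollary}

\begin{proof}
    Every subshift carries a shift-invariant probability measure,
    so by Birkhoff's ergodic theorem, some word of $\Omega$ has a frequency $\alpha$.
    By Theorem~\ref{thm:limit} and compactness,
    there exists $z \in \Omega \cap B(\alpha, \alpha)$.
    If $\alpha$ is irrational, then $z$ is Sturmian.
    If $\alpha \in \{0, 1\}$, then $z$ has a constant suffix.
    Otherwise $z = \varphi_\alpha(y)$ for some $y$.
    Then either $y$ is constant and $z$ is periodic,
    or Lemma~\ref{lem:blocks}(ii) gives a periodic word in $\Omega$.
\end{proof}

The following example shows that we cannot remove minimality
from Theorem~\ref{thm:main} or uniform recurrence from Corollary~\ref{cor:fixed}.

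\begin{example} \label{exa:broken}
    Let $\alpha \in (0, 1)$ be irrational,
    and let $m$ be the largest length of the six minimal squares
    of the Sturmian words of slope $\alpha$.
    Choose an irrational $\beta \in (\alpha, 1)$ so that
    $\delta = m (\beta - \alpha)$ is smaller than the distance from
    each of $\alpha, 2\alpha, \dots, m\alpha$ to the nearest integer.
    Let $f: \R \to \R$ be a function
    whose difference quotients are all in $[\alpha, \beta]$,
    and let $W(f)$ be the word whose $n$th letter is $\ceil{f(n)} - \ceil{f(n - 1)}$.

    Every factor of $W(f)$ of length $m$ occurs in a Sturmian word of slope $\alpha$.
    To see this, fix $n \geq 0$ and write $f(n + i) = f(n) + \alpha i + e_i$
    for $0 \leq i \leq m$, so that $0 \leq e_i \leq \delta$.
    At most one of the intervals $[f(n) + \alpha i, f(n) + \alpha i + \delta]$
    contains an integer.
    Let $e$ be the corresponding $e_i$, or $e = 0$ if there is no such interval.
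    Then $\ceil{f(n + i)} = \ceil{f(n) + e + \alpha i}$ for $0 \leq i \leq m$,
    as required.
    By Theorem~\ref{thm:saari}, it follows that every aperiodic word
    in the closure of the set of words $W(f)$ is optimal squareful.

    Adding an integer to $f$ does not change $W(f)$,
    so we can assume that $-1 < f(0) \leq 0$.
    Then $N_{W(f)}(n) = \ceil{f(n)}$.
    The function $g(t) = f(2t - 1) / 2$ also satisfies $-1 < g(0) \leq 0$,
    and \eqref{eq:R} gives $R(W(f)) = W(g)$.

    First, consider all continuous $f$ that have slope $\alpha$
    up to some point $\tau \in \R$ and slope $\beta$ after it.
    The set of the corresponding words is mapped into itself by $T$ and $R$,
    and so is its closure $\Omega$.
    Any sequence of values of $\tau$ has a subsequence
    that tends to $+\infty$ or is bounded from above.
    Therefore each word of $\Omega$ is Sturmian of slope $\alpha$
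    or has a Sturmian suffix of slope $\beta$, and so it is aperiodic.
    Thus $\Omega$ is an invariant subshift of optimal squareful words.
    It is not even a union of Sturmian subshifts,
    because $W(f)$ is unbalanced when $\tau$ is large.

    Second, let $s(x) = \beta$ if $2^j < x < 3 \cdot 2^{j - 1}$ for some $j \in \Z$,
    and $s(x) = \alpha$ otherwise.
    Let $f(t) = \int_0^{t - 1} s(x) \, dx$.
    Then $f(0) = -\alpha$, and $s(2x) = s(x)$ implies $g = f$.
    The word $W(f)$ has arbitrarily long Sturmian factors of both slopes.
    It is therefore an optimal squareful fixed point that lies in no strip.
\end{example}

Finally, part of the argument works for any number of squares and letters.

\begin{theorem} \label{thm:general}
    Let $w$ be a uniformly recurrent squareful word over a finite alphabet,
    and let $M$ be the largest length of a root of its minimal squares.
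    If every factor of $w$ is a factor of $\sqrt w$,
    then for every letter $c$ there is a number $\alpha_c$ such that
    \[
        -4M \leq |u|_c - \alpha_c |u| \leq 4M
    \]
    for all factors $u$ of $w$.
\end{theorem}

\begin{proof}
    Let $P$ and $Q$ be prefixes of $\sqrt w$ and $w$, respectively, with $|Q| = 2|P|$.
    We can write $P = X_1 \dotsm X_i P'$ and $Q = X_1^2 \dotsm X_i^2 Q'$,
    where $|Q'| = 2|P'| < 2M$.
    Thus $2|P|_c - |Q|_c \in [-2M, 2M]$.
    By subtracting two such quantities, we find for every factor $u$ of $\sqrt w$
    a factor $v$ of $w$ such that $|v| = 2|u|$ and $2|u|_c \leq |v|_c + 4M$.
    Lemma~\ref{lem:height} completes the proof.
\end{proof}

\section{Conclusion}

Among the minimal subshifts of optimal squareful words,
invariance under the square root map characterizes the Sturmian ones.
A single word whose square root stays in the subshift
already forces the curves into a strip of width one,
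and the non-Sturmian cases are exactly those where the slope is rational.

One remaining question concerns squareful words with more than six minimal squares.
Theorem~\ref{thm:general} shows that the curves of an invariant minimal subshift
are still bounded, but we have no analogue of Lemma~\ref{lem:onesquare}.
Is every such aperiodic subshift generated by a morphic image of a Sturmian word?

Another question is to describe the invariant subshifts that are not minimal.
Corollary~\ref{cor:nonminimal} gives a necessary condition,
and Example~\ref{exa:broken} suggests that an answer could be given
in terms of families of curves closed under translation and halving.

\end{document}
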